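\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\low}{\downarrow}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lev}{lev}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title{A Brunn--Minkowski Inequality and Sharp Growth for Tensor Products
of Representations of Compact Lie Groups}
\author{Claude}
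\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize {\bf Abstract.} Let $G$ be a compact simple Lie group of
dimension $n$ and Coxeter number $h$. For a character $\chi$, let $|\chi|$
be the sum of the squared degrees of its distinct irreducible constituents.
We prove that
$|\chi\psi|^{1/n}\geq|\chi|^{1/n}+|\psi|^{1/n}-c_n$
for all characters $\chi$ and $\psi$, with $c_n$ depending only on $n$.
It follows that the lower limit of $|\chi^2|/|\chi|$, as $|\chi|\to\infty$,
is exactly $2^n$. For irreducible $\chi$ we prove that
$|\chi^2|\geq c|\chi|^{1+1/h}$, and that this exponent is optimal. This
determines the sharp asymptotic form of the growth studied by Larsen,
Shalev and Tiep. The first inequality is a special case of one for products
of invariant spaces of functions, which holds on every irreducible
symmetric space of compact type. Its proof replaces these spaces by their
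initial monomials in suitable coordinates.\par}

\tableofcontents

\section{Introduction}\label{sec-intro}

Let $G$ be a compact connected Lie group of dimension $n$ with simple Lie
algebra, and let $\chi$ be the character of a non-zero finite dimensional
representation. The {\it Plancherel measure} of $\chi$ is
$$|\chi|=\sum_\lambda(\dim V_\lambda)^2,$$
where the sum runs over the distinct irreducible constituents $V_\lambda$ of
$\chi$. One thinks of $\chi$ as a finite subset of the dual of $G$, of
$|\chi|$ as its volume, and of the product of characters as the Minkowski
sum. M. Larsen, A. Shalev and P. H. Tiep studied the growth of this measure
in \cite{LST}. For compact semisimple groups they obtained estimates of the
form $|\chi^2|\geq c|\chi|$, with $c>1$, for non-trivial $\chi$, and
$|\chi^2|\geq|\chi|^{1+\varepsilon}$ for irreducible $\chi$. This leaves the
problem of finding the true rate of growth in each case.

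In this paper we solve this problem asymptotically for every simple $G$. We
show that
$$\liminf_{|\chi|\to\infty}\frac{|\chi^2|}{|\chi|}=2^n,
\qquad
\liminf_{\substack{|\chi|\to\infty\\ \chi\ \mathrm{irreducible}}}
\frac{\log|\chi^2|}{\log|\chi|}=1+\frac1h,$$
where $h$ is the Coxeter number (Corollary \ref{cor-doubling} and Theorem
\ref{thm-irreducible}). The first equality comes from the Brunn--Minkowski
inequality
\begin{equation}\label{equ-BM}
|\chi\psi|^{1/n}\geq|\chi|^{1/n}+|\psi|^{1/n}-c_n,
\end{equation}
which holds for all $\chi$ and $\psi$ (Corollary \ref{cor-group}). Nothing is
assumed about the shape or the relative size of the two sets of highest
weights. The inequality fails for every compact connected Lie group of
dimension at least two which is not simple.

More generally, we prove that if $X$ is an irreducible symmetric space of
compact type and dimension $n$, and $M$, $N$ are non-zero finite dimensional
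invariant spaces of functions on $X$, then
$$(\dim MN)^{1/n}\geq(\dim M)^{1/n}+(\dim N)^{1/n}-c_n.$$
The same holds on any compact homogeneous space whose connected isotropy
group acts absolutely irreducibly on the tangent space (Theorem
\ref{thm-main}). The inequality is sharp up to the value of $c_n$. Our value
is explicit but large, and we do not determine the best one.

Inequalities of Brunn--Minkowski type in representation theory go back to
A. Okounkov \cite{Okounkov}. His method of initial terms was developed by
Lazarsfeld and Musta\c{t}\u{a} \cite{LM} and by Kaveh and Khovanskii
\cite{KK}. It gives the Brunn--Minkowski inequality for the limit of
$k^{-n}\dim M^k$ as $k\to\infty$. For characters, this limit depends only on a
convex hull and on a lattice, so it does not measure $|\chi|$ itself. For
subsets of a lattice, inequalities with correction terms are due to
Bollob\'as and Leader \cite{BL}, Gardner and Gronchi \cite{GG}, and Green and
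Tao \cite{GT}. The dual question, raised by Breuillard and Green, asks for the
least doubling of a small subset of $G$ itself. It was answered by Jing, Tran
and Zhang for $\mathrm{SO}(3)$ \cite{JTZ}, and by Machado in general
\cite{Machado}.

The key step in our proof is Proposition \ref{prop-powers}. We replace an
invariant space of functions by the span of the lowest order terms of their
Taylor series at a point. If this span contains a form of degree $t$, we show
that it contains $x_1^s,\ldots,x_n^s$ for some linear coordinates $x_j$ and
some $s\geq t/n$. So in these coordinates the set of initial exponents has
comparable length along all the axes. Either this length is so large that it
forces growth by itself, or the set has a small boundary and the classical
Brunn--Minkowski inequality applies with a bounded loss.

Section \ref{sec-initial} introduces lowest forms and initial terms. Section
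\ref{sec-sumsets} contains two estimates for sums of lattice sets, and Section
\ref{sec-powers} proves the statement on powers of linear forms. Section
\ref{sec-orbits}, which is used only for irreducible characters, deals with
sums of adjoint orbits. The main results are stated and proved in Section
\ref{sec-main}.

\section{Lowest forms and initial terms}\label{sec-initial}

In this section we attach a finite subset of $\N^n$, where
$\N=\{0,1,2,\ldots\}$, to an invariant space of functions.

Let $K$ be a compact connected Lie group, $L$ a closed connected subgroup, and
$X=K/L$, with base point $o$ and dimension $n\geq1$. Denote by $R(X)$ the
algebra of continuous complex functions on $X$ whose $K$-translates span a
finite dimensional space. These functions are real analytic. The algebra
$R(X)$ is the coordinate ring of the complexification $K_\C/L_\C$, so it is
finitely generated of Krull dimension $n$. By an {\it invariant space} we mean
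a non-zero finite dimensional $K$-submodule of $R(X)$. For two subspaces $M$
and $N$ of an algebra, $MN$ is the span of all products $fg$ with $f\in M$ and
$g\in N$.

Fix an $L$-stable complement $\p$ to the Lie algebra of $L$ in that of $K$.
Let $S$ be the algebra of complex polynomials on $\p$, and write $\partial_v$
for the derivative along $v\in\p_\C$.

\begin{Def}
For $0\neq f\in R(X)$, the {\it lowest form} $f_\low\in S$ is the non-zero
homogeneous component of least degree in the Taylor series of
$v\mapsto f(\exp(v)o)$ at $0$. For a subspace $M\subset R(X)$, let $M_\low$ be
the span of the lowest forms of its non-zero elements.
\end{Def}

This construction, and its compatibility with derivatives, are familiar from
the work of de Boor and Ron on interpolation \cite{dBR}.

\begin{Lem}\label{lem-low}
Let $M$ and $N$ be invariant spaces. Then:
\begin{itemize}
\item[(a)] $M_\low$ is a graded subspace of $S$, and $\dim M_\low=\dim M$;
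\item[(b)] $M_\low N_\low\subset(MN)_\low$;
\item[(c)] $M_\low$ is stable under $L$ and under all the $\partial_v$.
\end{itemize}
\end{Lem}

\begin{proof}
Filter $M$ by the order of vanishing at $o$. Since $X$ is connected, a non-zero
analytic function has finite order. The space $M_\low$ is the associated graded
space of this filtration, which gives (a). Part (b) follows from
$(fg)_\low=f_\low g_\low$.

The map $v\mapsto\exp(v)o$ is $L$-equivariant, so $M_\low$ is $L$-stable. For
$v\in\p$, let $\xi_v$ be the vector field on $X$ generated by $v$. It preserves
$M$, and in our chart it is $\partial_v$ plus a vector field vanishing at $0$.
If $f\in M$ has order $d\geq1$, the Taylor series of $\xi_vf$ is therefore
$\partial_vf_\low$ plus terms of degree at least $d$. Hence $\partial_vf_\low$
is either zero or the lowest form of $\xi_vf\in M$.
\end{proof}

Now choose a basis $x_1,\ldots,x_n$ of the complex linear forms on $\p$, and
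order the monomials lexicographically. For $0\neq f\in S$, let
$\In(f)\in\N^n$ be the exponent of its largest monomial. For a finite
dimensional subspace $E\subset S$, put
$\In(E)=\{\In(f)\mid 0\neq f\in E\}$. Gaussian elimination shows that
$\#\In(E)=\dim E$.

\begin{Def}
A subset $B\subset\N^n$ is a {\it lower set} if $b-e_j\in B$ whenever $b\in B$
and $b_j\geq1$. Here $e_1,\ldots,e_n$ is the standard basis.
\end{Def}

\begin{Prop}\label{prop-initial}
Let $M$ and $N$ be invariant spaces. For any choice of the $x_j$, the sets
$A=\In(M_\low)$ and $B=\In(N_\low)$ are lower sets, and
$$\#A=\dim M,\qquad \#B=\dim N,\qquad \#(A+B)\leq\dim MN.$$
\end{Prop}

\begin{proof}
If $\In(f)=b$ and $b_j\geq1$, then $\In(\partial f/\partial x_j)=b-e_j$. So $A$
and $B$ are lower sets by Lemma \ref{lem-low}(c). Since
$\In(fg)=\In(f)+\In(g)$, we have $A+B\subset\In(M_\low N_\low)$. The three
relations now follow from parts (a) and (b) of the same lemma.
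\end{proof}

\section{Sums of lower sets}\label{sec-sumsets}

We use two classical inequalities. The Brunn--Minkowski inequality
\cite{Gardner} says that non-empty compact sets $Y,Z\subset\R^n$ satisfy
$$\vol(Y+Z)^{1/n}\geq\vol(Y)^{1/n}+\vol(Z)^{1/n}.$$
The Loomis--Whitney inequality \cite{LW} says that a finite set
$A\subset\N^n$ satisfies
$$\prod_{j=1}^n\#\pi_j(A)\geq(\#A)^{n-1},$$
where $\pi_j$ forgets the $j$-th coordinate. The thickening by cubes in the next
lemma is a standard device (compare \cite{BL} and \cite{GT}).

\begin{Lem}\label{lem-sumsets}
Let $A,B\subset\N^n$ be non-empty finite lower sets. Let $B^\circ$ be the set of
points of $B$ all of whose coordinates are positive.
\begin{itemize}
\item[(a)] We have
$\big(\#(A+B)\big)^{1/n}\geq(\#A)^{1/n}+(\#B^\circ)^{1/n}$.
\item[(b)] If $se_1,\ldots,se_n\in B$, then
$\#(A+B)\geq\#A+s(\#A)^{1-1/n}$.
\end{itemize}
\end{Lem}

\begin{proof}
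(a) We may assume that $B^\circ$ is non-empty. The sets $Y=A+[0,1]^n$ and
$Z=B^\circ+[-1,0]^n$ have volumes $\#A$ and $\#B^\circ$. As $B$ is a lower set,
$B^\circ+\{-1,0\}^n\subset B$. Thus
$$Y+Z=A+B^\circ+\{-1,0\}^n+[0,1]^n\subset(A+B)+[0,1]^n.$$
The last set has volume $\#(A+B)$, and the Brunn--Minkowski inequality gives
(a).

(b) By the Loomis--Whitney inequality, there is a $j$ with
$\#\pi_j(A)\geq(\#A)^{1-1/n}$. The set $B$ contains $0,e_j,\ldots,se_j$. So
$A+B$ contains $A$, and on every line parallel to $e_j$ which meets $A$ it also
contains the $s$ lattice points following the last point of $A$.
\end{proof}

\section{Powers of linear forms}\label{sec-powers}

We now impose the condition on $X$ under which the main theorem holds.

\begin{Def}\label{def-admissible}
The space $X=K/L$ is {\it admissible} if one of the following holds:
\begin{itemize}
\item[(i)] $L$ acts irreducibly on $\p_\C$;
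\item[(ii)] $X$ is an irreducible Hermitian symmetric space of compact type, and
$K$ is the identity component of its isometry group.
\end{itemize}
\end{Def}

A compact simple group $G=(G\times G)/G$ satisfies (i), because $\g_\C$ is a
simple Lie algebra. For an irreducible symmetric space of compact type with
connected isotropy group, $\p$ is an irreducible real $L$-module, and $\p_\C$
is reducible only in the Hermitian case (see \cite{Helgason}). So all these
spaces are admissible. Our standing assumption that $L$ is connected loses
nothing, since a function on $K/L$ is also a function on $K/L^\circ$, where
$L^\circ$ is the identity component.

Let $\Gamma$ be the group of transformations of $\p_\C$ generated by $L$ in case
(i), and by $L$ and complex conjugation in case (ii). It acts on $S$ by linear or
antilinear ring automorphisms, and
$g(\partial_vf)=\partial_{gv}(gf)$ for $g\in\Gamma$.

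\begin{Lem}\label{lem-Gamma}
Let $X$ be admissible and let $T$ be a maximal torus of $L$.
\begin{itemize}
\item[(a)] The $\Gamma$-orbit of any non-zero vector spans $\p_\C$. The same is
true in $\p_\C^*$.
\item[(b)] For every invariant space $N$, the space $N_\low$ is
$\Gamma$-stable.
\item[(c)] For an invariant inner product, some weight of $T$ on $\p_\C$ has
maximal length and multiplicity one.
\end{itemize}
\end{Lem}

\begin{proof}
In case (i), part (a) is irreducibility, part (b) is Lemma \ref{lem-low}(c), and
for (c) we take the highest weight.

Consider case (ii). A $\Gamma$-stable complex subspace of $\p_\C$ is the
complexification of an $L$-stable subspace of $\p$, and similarly for the dual.
This gives (a). The torus $T$ is maximal in $K$, so the weights on $\p_\C$ are
distinct roots of $K$. This gives (c).

For (b) it is enough to show that $N$ is stable under conjugation. Every
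irreducible submodule of $R(X)$ is spanned by the translates of a zonal
spherical function $\phi(ko)=\langle ku,u\rangle$, where $u$ is an $L$-fixed
unit vector in a unitary representation. We have
$\phi(\exp(-v)o)=\overline{\phi(\exp(v)o)}$. On the other hand $\phi$ is
$L$-invariant, and the centre of $L$ contains an element acting on $\p$ as $-1$.
Since $X=\exp(\p)o$, the function $\phi$ is real.
\end{proof}

\begin{Prop}\label{prop-powers}
Let $X$ be admissible and $N$ an invariant space. Let $t$ be the largest degree
of an element of $N_\low$, and put $s=\lceil t/n\rceil$. Then there is a basis
$x_1,\ldots,x_n$ of $\p_\C^*$ such that
$$x_1^s,\ldots,x_n^s\in N_\low.$$
\end{Prop}

\begin{proof}
Choose a basis $v_1,\ldots,v_n$ of $\p_\C$ consisting of weight vectors, such
that the weight $\gamma$ of $v_1$ is as in Lemma \ref{lem-Gamma}(c). Let
$y_1,\ldots,y_n$ be the dual basis.

Take a non-zero homogeneous $f\in N_\low$ of degree $t$. There are
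$g_1,\ldots,g_n\in\Gamma$ such that the vectors $g_jv_1$ form a basis of
$\p_\C$. In the coordinates dual to this basis, any monomial of $f$ has some
exponent at least $s$. Hence $\partial_{g_jv_1}^{\,s}f\neq0$ for some $j$.
Replacing $f$ by $g_j^{-1}f\in N_\low$, we may assume that
$\partial_{v_1}^{\,s}f\neq0$.

It follows that $f$ contains a monomial $y_1^{a_1}\cdots y_n^{a_n}$ with
$a_1\geq s$. The polynomial
$$f'=\partial_{v_1}^{\,a_1-s}\,\partial_{v_2}^{\,a_2}\cdots
\partial_{v_n}^{\,a_n}f$$
lies in $N_\low$ and is homogeneous of degree $s$. The coefficient of $y_1^s$ in
$f'$ is non-zero.

If $\gamma'$ is the weight of $v_j$ with $j>1$, then $\gamma'\neq\gamma$ and
$\|\gamma'\|\leq\|\gamma\|$, so that $(\gamma',\gamma)<(\gamma,\gamma)$.
Therefore $y_1^s$ is the only monomial of degree $s$ and weight $-s\gamma$. The
space $N_\low$ is $T$-stable, so it contains all the weight components of $f'$.
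Thus $y_1^s\in N_\low$. Then $(gy_1)^s\in N_\low$ for every $g\in\Gamma$, and by
Lemma \ref{lem-Gamma}(a) we can choose the basis $x_j$ among the forms $gy_1$.
\end{proof}

\section{Sums of adjoint orbits}\label{sec-orbits}

Let $G$ be a compact connected Lie group with simple Lie algebra $\g$, of
dimension $n$ and rank $r$. The purpose of this section is to bound the
Plancherel measure of $V_\lambda\otimes V_\lambda$ from below by a volume, and
to estimate that volume.

Fix an invariant inner product on $\g$, with closed unit ball $U$, and a Cartan
subalgebra $\ft$ with a closed Weyl chamber $\ft_+$. We regard weights as
elements of $\ft$. Let $\Phi$ be the root system, with simple roots
$\alpha_1,\ldots,\alpha_r$, so that $\#\Phi=rh$ and $n=r(h+1)$. Denote by
$\Orb_\lambda$ the adjoint orbit of $\lambda$, and by $\chi_\lambda$ the
character of $V_\lambda$. The letters $c$ and $C$ stand for positive constants
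depending only on these data, which may change from line to line. Put
$$w(\lambda)=\prod_{\alpha\in\Phi}\big(1+|(\alpha,\lambda)|\big).$$
By the Weyl dimension formula, every dominant weight $\lambda$ satisfies
\begin{equation}\label{equ-Weyl}
c\,w(\lambda)\leq|\chi_\lambda|\leq C\,w(\lambda).
\end{equation}
We need the following well-known description of tensor products.

\begin{Th}[see \cite{Elashvili}, \cite{BS}, \cite{Kumar}]\label{thm-cone}
The triples $(\lambda,\mu,\nu)$ of dominant weights with
$V_\nu\subset V_\lambda\otimes V_\mu$ form a finitely generated semigroup. The
real convex cone generated by this semigroup is
$$\{(\lambda,\mu,\nu)\in\ft_+^3\mid\nu\in\Orb_\lambda+\Orb_\mu\}.$$
\end{Th}

\begin{Lem}\label{lem-upper}
For every dominant weight $\lambda$,
$$\vol(\Orb_\lambda+\Orb_\lambda+U)\leq C\,|\chi_\lambda^2|.$$
\end{Lem}

\begin{proof}
We use the usual rounding argument. Let
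$\xi\in\ft_+\cap(\Orb_\lambda+\Orb_\lambda)$. Write $(\lambda,\lambda,\xi)$ as a
non-negative real combination of a fixed finite set of generators of the
semigroup. Rounding the coefficients down, we get an element
$(\lambda',\mu',\nu')$ of the semigroup at bounded distance from
$(\lambda,\lambda,\xi)$, such that $\lambda-\lambda'$ and $\lambda-\mu'$ are
dominant weights. The semigroup contains $(\eta,\zeta,\eta+\zeta)$ for all
dominant weights $\eta$ and $\zeta$. So
$$\nu=\nu'+(\lambda-\lambda')+(\lambda-\mu')$$
is the highest weight of a constituent of $V_\lambda\otimes V_\lambda$, and
$\|\nu-\xi\|\leq C$.

Hence $\Orb_\lambda+\Orb_\lambda+U$ is covered by the sets $\Orb_\nu+CU$, where
$\nu$ runs over the constituents. The set $\Orb_\nu+CU$ is invariant, and it
meets $\ft_+$ inside the ball of radius $C$ about $\nu$. By the Weyl integration
formula its volume is at most a constant times $w(\nu)$. Now sum over $\nu$ and
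use (\ref{equ-Weyl}).
\end{proof}

For $g\in G$, define a linear map $D_{\lambda,g}:\g^3\to\g$ by
$$D_{\lambda,g}(x,y,z)=[x,\lambda]+[y,\Ad(g)\lambda]+z.$$
Let $J(\lambda,g)$ be the product of its $n$ singular values.

\begin{Lem}\label{lem-area}
For all $\lambda\in\ft_+$ and $g\in G$,
$$\vol(\Orb_\lambda+\Orb_\lambda+U)\geq c\,J(\lambda,g).$$
\end{Lem}

\begin{proof}
Choose orthonormal coordinates on $\g$ and let $I=[-1,1]^n$. The group $G$ is
real algebraic. So, for some $\delta>0$ with $\delta I\subset U$, there is a
smooth semialgebraic map $\phi:I\to G$ with $\phi(0)=1$ and
$d\phi(0)=\delta\cdot\mathrm{id}$. Put $\mu=\Ad(g)\lambda$ and define
$$F(x,y,z)=\Ad(\phi(x))\lambda+\Ad(\phi(y))\mu+\delta z,
\qquad (x,y,z)\in I^3.$$
The image of $F$ lies in $\Orb_\lambda+\Orb_\lambda+U$, and
$dF(0)=\delta D_{\lambda,g}$.

By the Cauchy--Binet formula, $J(\lambda,g)^2$ is the sum of the squares of the
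$n\times n$ minors of $D_{\lambda,g}$. We can therefore set all but $n$ of the
$3n$ coordinates equal to zero, in such a way that the Jacobian determinant $j$
of the resulting map $F_0:[-1,1]^n\to\g$ satisfies
$|j(0)|\geq c\,J(\lambda,g)$.

There are finitely many ways to choose the coordinates. For each of them, $j$ is
a polynomial of degree at most $n$ in $(\lambda,\mu)$, whose coefficients are
fixed continuous functions on the cube. Thus $j$ lies in a fixed finite
dimensional space of continuous functions, and equivalence of norms gives
$\int|j|\geq c\,|j(0)|$.

The maps $F_0$ form a semialgebraic family with parameters $(\lambda,\mu)$. So
the number of connected components of their fibres is bounded by a constant (see
\cite[Chapter 9]{BCR}). A point where $j\neq0$ is isolated in its fibre. The area
formula now gives $\int|j|\leq C\vol(\mathrm{image}(F_0))$, and the lemma
follows.
\end{proof}

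\begin{Lem}\label{lem-Jacobian}
There is a $g\in G$ such that, for all $\lambda\in\ft_+$,
$$J(\lambda,g)\geq c\,(1+\|\lambda\|)^r\,w(\lambda).$$
\end{Lem}

\begin{proof}
A proper subset of the simple roots defines a proper connected subgroup of $G$
of maximal rank. Let $\fl\supset\ft$ be its Lie algebra and put
$\m=\fl^\perp$. Since $\g$ is simple, the maximal torus acts on the
corresponding flag manifold with finite kernel. The principal isotropy group of
a torus action is its kernel. Hence $\ft\cap\Ad(g)\fl=0$ for all $g$ in a dense
open subset of $G$. For such $g$, the space $\fl\cap\Ad(g)\fl$ has codimension at
least $r$ in $\fl$. Passing to orthogonal complements,
\begin{equation}\label{equ-span}
\dim(\m+\Ad(g)\m)\geq\dim\m+r.
\end{equation}
Fix one $g$ for which this holds for all proper subsets of the simple roots.

Given $\lambda$, put $q_i=(\alpha_i,\lambda)$ and $q=\max_i q_i$. For a root
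$\alpha$, let $q_\alpha$ be the largest $q_i$ such that $\alpha_i$ occurs in
$\alpha$. Then
\begin{equation}\label{equ-q}
q_\alpha\leq|(\alpha,\lambda)|\leq Cq_\alpha,\qquad\|\lambda\|\leq Cq.
\end{equation}
For $0<u<q$, let $\m_u$ be the space $\m$ attached to the proper subset
$\{\alpha_i\mid q_i\leq u\}$. Its dimension is
$\#\{\alpha\in\Phi\mid q_\alpha>u\}$. The operator $\ad\lambda$ preserves
$\m_u$, and all its singular values on $\m_u$ exceed $u$.

The image of the unit ball of $\g^3$ under $D_{\lambda,g}$ therefore contains
the balls of radius $u$ in $\m_u$ and in $\Ad(g)\m_u$. This image is convex, so
it contains the ball of radius $\kappa u$ in $\m_u+\Ad(g)\m_u$. Here
$0<\kappa\leq1$ is independent of $u$ and $\lambda$, because only finitely many
subspaces occur.

Let $\sigma_1,\ldots,\sigma_n$ be the singular values of $D_{\lambda,g}$. They
are at least $1$, because of the summand $z$. By (\ref{equ-span}), at least
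$\dim\m_u+r$ of them are at least $\kappa u$ when $u<q$. Consequently
\begin{align*}
\sum_{k=1}^n\log\frac{\sigma_k}{\kappa}
&=\int_1^\infty\#\{k\mid\sigma_k\geq\kappa u\}\,\frac{du}{u}\\
&\geq\int_1^{\max(1,q)}(\dim\m_u+r)\,\frac{du}{u}\\
&=\sum_{\alpha\in\Phi}\log\max(1,q_\alpha)+r\log\max(1,q).
\end{align*}
Exponentiating and using (\ref{equ-q}) finishes the proof.
\end{proof}

\section{Main Theorems}\label{sec-main}

We can now prove the results announced in the introduction. Put
$$c_n=n^n2^{n^2}.$$

\begin{Th}\label{thm-main}
Let $X$ be an admissible homogeneous space of dimension $n$, and let $M$ and $N$
be invariant spaces. We have:
\begin{itemize}
\item[(i)] If $N$ contains a non-zero function vanishing at $o$ to order at
least $m$, then
$$\dim MN\geq\dim M+\frac mn\,(\dim M)^{1-1/n}.$$
\item[(ii)] In all cases,
$$(\dim MN)^{1/n}\geq(\dim M)^{1/n}+(\dim N)^{1/n}-c_n.$$
\item[(iii)] There are invariant spaces $M_1,M_2,\ldots$, with
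$\dim M_k\to\infty$, such that for $M=M_k$ and $N=M_l$ the difference of the two
sides of {\rm(ii)} is bounded independently of $k$ and $l$.
\end{itemize}
\end{Th}

\begin{proof}
Let $t$, $s$ and $x_1,\ldots,x_n$ be given by Proposition \ref{prop-powers}
applied to $N$. In these coordinates put $A=\In(M_\low)$ and $B=\In(N_\low)$.
Then
\begin{equation}\label{equ-B}
se_1,\ldots,se_n\in B,\qquad B\subset[0,t]^n,\qquad t\leq ns.
\end{equation}
Write $\dim M=a^n$ and $\dim N=b^n$ with $a,b\geq1$. Proposition
\ref{prop-initial} and Lemma \ref{lem-sumsets}(b) give
\begin{equation}\label{equ-iso}
\dim MN\geq\#(A+B)\geq a^n+s\,a^{n-1}.
\end{equation}
Under the hypothesis of (i) we have $t\geq m$, and so $s\geq m/n$. This proves
(i).

The statement (ii) is symmetric in $M$ and $N$, so we may assume from the start
that $a\geq b$. We may also assume that $b>c_n$, since otherwise (ii) follows
from $\dim MN\geq a^n$. There are two cases.

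Suppose that $s\geq2^nb$. Since $b\leq a$, the binomial theorem gives
$$(a+b)^n\leq a^n+2^nb\,a^{n-1}.$$
So (\ref{equ-iso}) shows that $\dim MN\geq(a+b)^n$, which implies (ii).

Suppose that $s<2^nb$. By (\ref{equ-B}) we have $t+1\leq n2^{n+1}b$, and each
coordinate hyperplane contains at most $(t+1)^{n-1}$ points of $B$. Hence
$$\#(B\setminus B^\circ)\leq n\,(n2^{n+1}b)^{n-1}\leq c_nb^{n-1}.$$
It follows that
$$\#B^\circ\geq b^{n-1}(b-c_n)\geq(b-c_n)^n.$$
By Proposition \ref{prop-initial} and Lemma \ref{lem-sumsets}(a), we get
$(\dim MN)^{1/n}\geq a+b-c_n$. This proves (ii).

For (iii), choose an invariant space $E$ which contains the constants and
generates $R(X)$, and put $M_k=E^k$. The algebra $R(X)$ has Krull dimension $n$.
So, by Hilbert's theorem, $\dim M_k$ agrees for large $k$ with a polynomial in
$k$ of degree $n$. Thus $(\dim M_k)^{1/n}=\beta k+O(1)$ for some $\beta>0$. Since
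$M_kM_l=M_{k+l}$, part (iii) follows.
\end{proof}

For the rest of the paper, $G$ is a compact connected Lie group of dimension $n$
with simple Lie algebra, regarded as the admissible space $(G\times G)/G$. For a
character $\chi$, let $M(\chi)$ be the span of the matrix coefficients of the
corresponding representation. By the Peter--Weyl theorem, the spaces $M(\chi)$
are exactly the invariant spaces, and $\dim M(\chi)=|\chi|$. The matrix
coefficients of a tensor product are spanned by the products of those of the
factors, so $M(\chi)M(\psi)=M(\chi\psi)$. Theorem \ref{thm-main}(ii) therefore
gives the inequality (\ref{equ-BM}).

\begin{Cor}\label{cor-group}
For any two characters $\chi$ and $\psi$ of $G$,
$$|\chi\psi|^{1/n}\geq|\chi|^{1/n}+|\psi|^{1/n}-c_n.$$
\end{Cor}

\begin{Cor}\label{cor-doubling}
Every character $\chi$ of $G$ satisfies
$$|\chi^2|\geq2^n|\chi|-n2^{n-1}c_n\,|\chi|^{1-1/n}.$$
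Moreover,
$$\liminf_{|\chi|\to\infty}\frac{|\chi^2|}{|\chi|}=2^n.$$
\end{Cor}

\begin{proof}
Put $a=|\chi|^{1/n}$. If $2a<c_n$, the right hand side of the first inequality is
negative. Otherwise Corollary \ref{cor-group} and Bernoulli's inequality give
$$|\chi^2|\geq(2a-c_n)^n\geq(2a)^n-nc_n(2a)^{n-1}.$$
So the lower limit is at least $2^n$. The value $2^n$ is attained in the limit
along the spaces $M_k$ of Theorem \ref{thm-main}(iii).
\end{proof}

\begin{Rem}\label{rem-simple}
Simplicity is necessary in Corollary \ref{cor-group}, whatever the constant. A
compact connected Lie group of dimension $n\geq2$ whose Lie algebra is not simple
has a quotient of dimension $m$ with $0<m<n$. Let $\chi$ be a character of this
quotient such that $M(\chi)$ contains the constants and generates the algebra of
matrix coefficients. As in the proof of Theorem \ref{thm-main}(iii), we have
$|\chi^k|\to\infty$ and $|\chi^{2k}|/|\chi^k|\to2^m<2^n$.
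\end{Rem}

Theorem \ref{thm-main}(i) describes the characters of bounded doubling. Let
$\theta$ be the highest root. Define the {\it level} $\lev(\psi)$ to be the
largest value of $\langle\lambda,\theta^\vee\rangle$ over the constituents
$V_\lambda$ of $\psi$. Let $\omega_m$ be the sum of all irreducible characters of
level at most $m$. There are at most $C(1+m)^r$ of them, so (\ref{equ-Weyl})
gives
\begin{equation}\label{equ-ball}
|\omega_m|\leq C(1+m)^n.
\end{equation}

\begin{Cor}\label{cor-Freiman}
For any two characters $\chi$ and $\psi$ of $G$,
$$|\chi\psi|\geq|\chi|+\frac{\lev(\psi)}{n}\,|\chi|^{1-1/n}.$$
In particular, if $|\chi^2|\leq\tau|\chi|$, then every constituent of $\chi$
occurs in some $\omega_m$ with $|\omega_m|\leq C\tau^n|\chi|$.
\end{Cor}

\begin{proof}
Let $m=\lev(\psi)=\langle\lambda,\theta^\vee\rangle$, where $V_\lambda$ is a
constituent of $\psi$. Take non-zero vectors $u,u'\in V_\lambda$ of weights
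$\lambda$ and $\lambda-m\theta$. The matrix coefficient
$g\mapsto\langle gu,u'\rangle$ is non-zero, by irreducibility. Since $\theta$ is
a long root, $m\theta$ is not a sum of fewer than $m$ roots. Hence this function
vanishes at the identity to order at least $m$, and Theorem \ref{thm-main}(i)
gives the inequality. For $\psi=\chi$ it yields $m\leq n(\tau-1)|\chi|^{1/n}$.
The last assertion now follows from (\ref{equ-ball}).
\end{proof}

We finish with irreducible characters, which grow faster.

\begin{Th}\label{thm-irreducible}
Let $G$ have rank $r$ and Coxeter number $h$. There are constants $c,c'>0$,
depending only on $G$ and the chosen inner product, such that every dominant
weight $\lambda$ satisfies
$$|\chi_\lambda^2|\geq c\,(1+\|\lambda\|)^r\,|\chi_\lambda|
\geq c'\,|\chi_\lambda|^{1+1/h}.$$
The exponent $1+1/h$ cannot be increased.
\end{Th}

\begin{proof}
The first inequality follows from Lemmas \ref{lem-upper}, \ref{lem-area} and
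\ref{lem-Jacobian}, together with (\ref{equ-Weyl}). There are $rh$ roots, so
(\ref{equ-Weyl}) also gives $|\chi_\lambda|\leq C(1+\|\lambda\|)^{rh}$. This
implies the second inequality.

For the last assertion, let $\rho$ be half the sum of the positive roots, and take
$\lambda=k\rho$ with $k$ even. The Weyl dimension formula gives
$|\chi_\lambda|=(k+1)^{rh}$. The level of $\chi_\lambda^2$ is
$2k\langle\rho,\theta^\vee\rangle$. So, by (\ref{equ-ball}),
$$|\chi_\lambda^2|\leq C(k+1)^{r(h+1)}=C\,|\chi_\lambda|^{1+1/h}.$$
Letting $k\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} A. Berenstein and R. Sjamaar, {\it Coadjoint orbits, moment
polytopes, and the Hilbert--Mumford criterion}, J. Amer. Math. Soc. 13 (2000).

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\it Real algebraic geometry},
Springer, 1998.

\bibitem{BL} B. Bollob\'as and I. Leader, {\it Sums in the grid}, Discrete Math.
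162 (1996).

\bibitem{dBR} C. de Boor and A. Ron, {\it On multivariate polynomial
interpolation}, Constr. Approx. 6 (1990).

\bibitem{Elashvili} A. G. Elashvili, {\it Invariant algebras}, in: Lie groups,
their discrete subgroups, and invariant theory, Adv. Soviet Math. 8, Amer. Math.
Soc., 1992.

\bibitem{Gardner} R. J. Gardner, {\it The Brunn--Minkowski inequality}, Bull.
Amer. Math. Soc. 39 (2002).

\bibitem{GG} R. J. Gardner and P. Gronchi, {\it A Brunn--Minkowski inequality for
the integer lattice}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{GT} B. Green and T. Tao, {\it Compressions, convex geometry and the
Freiman--Bilu theorem}, Q. J. Math. 57 (2006).

\bibitem{Helgason} S. Helgason, {\it Differential geometry, Lie groups, and
symmetric spaces}, Academic Press, 1978.

\bibitem{JTZ} Y. Jing, C.-M. Tran and R. Zhang, {\it Measure doubling of small
sets in $\mathrm{SO}(3,\R)$}, arXiv preprint, 2023.

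\bibitem{KK} K. Kaveh and A. G. Khovanskii, {\it Newton--Okounkov bodies,
semigroups of integral points, graded algebras and intersection theory}, Ann. of
Math. 176 (2012).

\bibitem{Kumar} S. Kumar, {\it A survey of the additive eigenvalue problem},
Transform. Groups 19 (2014).

\bibitem{LST} M. Larsen, A. Shalev and P. H. Tiep, {\it Representations and
tensor product growth}, Int. Math. Res. Not. (2023).

\bibitem{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, {\it Convex bodies associated
to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem{LW} L. H. Loomis and H. Whitney, {\it An inequality related to the
isoperimetric inequality}, Bull. Amer. Math. Soc. 55 (1949).

\bibitem{Machado} S. Machado, {\it Minimal doubling for small subsets in compact
Lie groups}, arXiv preprint, 2024.

\bibitem{Okounkov} A. Okounkov, {\it Brunn--Minkowski inequality for
multiplicities}, Invent. Math. 125 (1996).

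\end{thebibliography}

\end{document}
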